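\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\bt}{\bar\tau}

\title{Definable amenability in perfect $e$-free PAC fields:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chatzidakis and Ramsey that every group
definable in a perfect $e$-free PAC field is definably amenable. The proof needs no
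structure theory for definable groups: translations distort a natural measure by a
uniformly bounded factor, so the supremum of its translates is finite and invariant.
We also recover their results for free pro-$p$ absolute Galois groups and for
$\omega$-free fields.
\end{abstract}

\section{Introduction}

This paper concerns invariant measures on groups definable in perfect
pseudo-algebraically closed (PAC) fields with free absolute Galois group. In rank $1$
these are the pseudo-finite fields of Ax (\cite{A}), and the counting measure of
Chatzidakis, van den Dries and Macintyre (\cite{CDM}) makes every definable group
definably amenable. In higher finite rank the theory is still simple, but simplicity
alone does not imply definable amenability (\cite{CHKKMPR}).

Chatzidakis and Ramsey proved that every group definable in a perfect $e$-free PAC
field is definably amenable (\cite[Theorem 3.16]{CR1}). Starting from the measure of
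Jarden and Kiehne (\cite{JK}), they attach a measure to each variety. These measures
are preserved by birational maps, which settles the case of algebraic groups. For
$e>1$ they are not preserved by definable bijections. A general definable group is
therefore handled through Theorem C of Hrushovski and Pillay (\cite{HP}), which makes
it virtually isogenous to an algebraic group, and whose proof rests on the group
configuration theorem and on stabilizer arguments. The measure is then transported
along the isogeny. The sequel \cite{CR2} reaches all bounded perfect PAC fields, using
Markov chains and ultralimits, and it too passes through \cite{HP}.

We show that for $e$-free fields the passage through algebraic groups is unnecessary.
A definable bijection changes the measure by a factor controlled by degrees of field
extensions. The translations of a definable group $G$ form a single definable family,
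so by compactness one bound $N$ on the degrees serves for all of them. This gives a
finite non-zero measure $m$ on $G$ itself with
$$m(gX)\leq N^{e-1}m(X)$$
for all $g\in G$ and all definable $X\subseteq G$. The least measure lying above all
translates of $m$ is then finite, and it is invariant. Besides elementary Galois
theory, the proof uses three classical facts on PAC fields, none of which concerns
measures or definable groups.

No result of \cite{CR1} or \cite{CR2} is used, but several ideas come from there. The
measures $\mu_V$ below are those of \cite{CR1}. Counting lifts of a fixed generating
tuple appears in \cite[3.4]{CR1} and \cite[\S3]{CR2}; we take it as the definition, on
the whole absolute Galois group, so that no compatibility between finite extensions
has to be checked. The exponent $e-1$ was found in \cite[Lemma 3.7 and Proposition
3.13]{CR1}. The use of Sylow subgroups and of ultralimits in Section 4 also follows
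\cite{CR1}. The supremum is the usual one in the lattice of finitely additive
measures, and its use here is a form of the familiar principle that a bounded cocycle
is a coboundary. Our contribution is to bound the distortion uniformly, and to let
this bound replace the theorem of Hrushovski and Pillay. We do not reprove the more
general theorem of \cite{CR2}.

Section 2 recalls the facts we need. Section 3 constructs the measure and proves the
theorem. Section 4 treats the other fields considered in \cite{CR1}, and ends with a
question.

\section{Preliminaries}

\begin{defn}
A field is \emph{PAC} if it has a rational point on each absolutely irreducible
variety defined over it. It is \emph{$e$-free} if its absolute Galois group is
isomorphic to the free profinite group $\hat F_e$ of rank $e$. A definable group is
\emph{definably amenable} if its definable subsets carry a finitely additive
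probability measure invariant under left translations.
\end{defn}

\begin{notation}
We put $\gal(E)=\mathrm{Aut}(E^{alg}/E)$. For $\bt\in\gal(E)^e$, the fixed field of
$\bt$ in $E^{alg}$ is denoted by $\Fix(\bt)$. It is perfect, and its absolute Galois
group is (topologically) generated by $\bt$. Varieties are affine, absolutely
irreducible, and defined over the base field $k$. Definable sets are subsets of some
$k^n$, defined with parameters from $k$ in the language of rings. If $K\succ k$, then
$X(K)$ is the set defined in $K$ by a formula for $X$. The dimension of $X$ is that of
its Zariski closure.
\end{notation}

\begin{fact}\label{JK}
{\rm (\cite{JK}; \cite[\S20.4]{FJ}, in particular Corollary 20.4.2, and
\cite[Lemma 20.6.3]{FJ}.)} The perfect $e$-free PAC fields form an elementary class.
If two of them, $K$ and $K'$, contain a field $E$, and the same polynomials of $E[y]$
have a root in $K$ as in $K'$, then $K\equiv_E K'$.
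\end{fact}

\begin{rem}\label{QE}
We will use two immediate consequences.
\begin{enumerate}
\item A regular extension $k\subseteq K$ of perfect $e$-free PAC fields is elementary.
\item By compactness, each sentence with parameters in $E$ is equivalent, in all
perfect $e$-free PAC fields containing $E$, to a Boolean combination of sentences
$\exists y\,f(y)=0$ with $f\in E[y]$.
\end{enumerate}
\end{rem}

\begin{fact}\label{LD}
{\rm (Lubotzky and van den Dries; \cite[Theorem 23.1.1]{FJ}.)} Let $F$ be a perfect
field, and let $\Gamma$ be a projective profinite group, for instance a free profinite
or free pro-$p$ group. If $\gal(F)$ is a quotient of $\Gamma$, then $F$ has a regular
extension $K$ which is perfect and PAC, with $\gal(K)\simeq\Gamma$.
\end{fact}

\begin{fact}\label{acl}
{\rm (See \cite{CH}.)} In a perfect PAC field, an element which is definable over a
subfield $E$ is algebraic over $E$ in the sense of field theory.
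\end{fact}

\begin{cor}\label{degree}
Let $k$ be a perfect PAC field and $f:X\to k^r$ a definable map. There is an integer
$N$ such that $[k(x,f(x)):k(x)]\leq N$ for all $K\succ k$ and all $x\in X(K)$.
\end{cor}

\begin{proof}
By Fact \ref{acl}, for every such $x$, each coordinate of $f(x)$ is a root of
$P(x,T)$ for some polynomial $P$ over $k$ with $P(x,T)\neq0$. By compactness, finitely
many polynomials $P$ suffice for all $x$.
\end{proof}

\section{The measure on a perfect $e$-free PAC field}

\begin{para}\label{setting}
{\bf Setting}. Fix $e\geq1$, a perfect $e$-free PAC field $k$, and an $e$-tuple $\bs$
generating $\gal(k)$. Let $a$ be a finite tuple with $k(a)$ regular over $k$. The
restriction map $\gal(k(a))\to\gal(k)$ is onto, so the set of lifts
$$\Sigma(a)=\{\bt\in\gal(k(a))^e\mid \bt|_{k^{alg}}=\bs\}$$
is a coset of the compact group $\gal(k^{alg}(a))^e$. Let $\lambda_a$ be its Haar
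probability measure.

For $\bt\in\Sigma(a)$, Fact \ref{LD} gives a perfect $e$-free PAC field $K_{\bt}$
which is regular over $\Fix(\bt)$. Thus
$$K_{\bt}\cap k(a)^{alg}=\Fix(\bt).$$
Since $\Fix(\bt)\cap k^{alg}=\Fix(\bs)=k$, we have $k\prec K_{\bt}$ by Remark
\ref{QE}(1).
\end{para}

\begin{para}\label{measure}
{\bf The measures $\mu_V$ and $m_d$}. For a definable set $X\subseteq k^n$ and an
$n$-tuple $a$ as above, put
$$\Sigma(a,X)=\{\bt\in\Sigma(a)\mid a\in X(K_{\bt})\}.$$
By Remark \ref{QE}(2) with $E=k(a)$, whether $a\in X(K_{\bt})$ depends only on the
action of $\bt$ on the roots of finitely many polynomials over $k(a)$. So
$\Sigma(a,X)$ is clopen in $\Sigma(a)$, and in its definition $K_{\bt}$ may be
replaced by any $K\succ k$ with $K\cap k(a)^{alg}=\Fix(\bt)$.

For a variety $V\subseteq\aff^n$ with generic point $a$ over $k$, and for $d\geq0$, we
define
$$\mu_V(X)=\lambda_a(\Sigma(a,X)),\qquad
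m_d(X)=\sum_{V\subseteq\aff^n,\ \dim V=d}\mu_V(X)\ \in[0,\infty].$$
The choice of $a$ is irrelevant, as any two generic points of $V$ are conjugate over
$k^{alg}$. Both functions are finitely additive, and $\mu_V(V(k))=1$.
\end{para}

\begin{lem}\label{positive}
If $X$ is a non-empty definable set of dimension $d$, then $0<m_d(X)<\infty$.
\end{lem}

\begin{proof}
If $\mu_V(X)>0$, then a generic point of $V$ lies in $X(K)$ for some $K\succ k$, so
$V$ is contained in the Zariski closure of $X$. This holds for only finitely many $V$
of dimension $d$. Hence $m_d(X)<\infty$.

By compactness, there are $K\succ k$ and $a\in X(K)$ of transcendence degree $d$ over
$k$. The extension $K/k$ is regular, so $\gal(K)\to\gal(k)$ is onto. An epimorphism
between isomorphic finitely generated profinite groups is injective, so the lift of
$\bs$ to $\gal(K)$ generates $\gal(K)$. Its restriction $\bt$ to $k(a)^{alg}$ then
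satisfies $\Fix(\bt)=K\cap k(a)^{alg}$. Thus the open set $\Sigma(a,X)$ contains
$\bt$, and so has positive measure.
\end{proof}

\subsection{Change of measure under projections}

\begin{prop}\label{proj}
Let $Z$ be definable, and let $\pi$ be a coordinate projection which is injective on
$Z$. Suppose that $[k(z):k(\pi z)]\leq N$ for all $K\succ k$ and all $z\in Z(K)$.
Then, for every $d$,
$$m_d(\pi Z)\leq m_d(Z)\leq N^{e-1}m_d(\pi Z).$$
\end{prop}

\begin{proof}
Let $V$ be a variety of dimension $d$ in the target of $\pi$, with generic point $a$.
Write $W\to V$ if $W$ is a variety of dimension $d$ which $\pi$ maps dominantly to
$V$. Let $A$ be the set of tuples $z$ in $k(a)^{alg}$ such that $\pi z=a$ and $k(z)$
is regular over $k$. Taking the locus over $k$ identifies the $\gal(k(a))$-orbits in
$A$ with the varieties $W\to V$. If $z\in A$ has locus $W$, then its orbit has size
$$n_W=[\gal(k(a)):\gal(k(z))]=[\gal(k^{alg}(a)):\gal(k^{alg}(z))].$$
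The two indices agree because $\gal(k(a))$ and $\gal(k(z))$ both map onto $\gal(k)$.
Consequently $\Sigma(z)$, which consists of the $\bt\in\Sigma(a)$ fixing $z$, is open
in $\Sigma(a)$, and on it we have $\lambda_a=n_W^{-e}\lambda_z$.

We claim that
\begin{equation}\label{decomp}
\Sigma(a,\pi Z)=\bigsqcup_{z\in A}\Sigma(z,Z).
\end{equation}
Indeed, $\bt\in\Sigma(a,\pi Z)$ means that some $z\in Z(K_{\bt})$ satisfies
$\pi z=a$. Such a $z$ is unique, and it is algebraic over $k(a)$. It therefore lies in
$\Fix(\bt)$, so that $z\in A$ and $\bt\in\Sigma(z,Z)$. The reverse inclusion is clear,
and uniqueness gives disjointness.

The left side of (\ref{decomp}) is compact and the sets on the right are open, so only
finitely many of them are non-empty. Each $W\to V$ contributes $n_W$ of these sets,
each of $\lambda_a$-measure $n_W^{-e}\mu_W(Z)$. Hence
$$\mu_V(\pi Z)=\sum_{W\to V}n_W^{1-e}\mu_W(Z).$$
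Finally, if $\dim W=d$ and $\mu_W(Z)>0$, then a generic point of $W$ lies in $Z(K)$
for some $K\succ k$. By hypothesis, $W\to V$ then holds for exactly one $V$ of
dimension $d$, and $1\leq n_W\leq N$. Summing over $V$ gives the result.
\end{proof}

\begin{lem}\label{sup}
Let $G$ be a group definable in some structure, and $m$ a finitely additive measure on
its definable subsets, with $0<m(G)<\infty$. Suppose there is a constant $C$ with
$m(gX)\leq Cm(X)$ for all $g\in G$ and all definable $X\subseteq G$. Then $G$ is
definably amenable.
\end{lem}

\begin{proof}
Put
$$\nu(X)=\sup\sum_{i=1}^r m(g_iX_i),$$
where the supremum is over all finite definable partitions
$X=X_1\sqcup\dots\sqcup X_r$ and all $g_1,\dots,g_r\in G$. Then $m\leq\nu\leq Cm$. For
$h\in G$, the partitions of $hX$ are the translates of those of $X$, and $g_ih$ ranges
over $G$ as $g_i$ does. So $\nu(hX)=\nu(X)$.

Let $X$ and $Y$ be disjoint. Joining a partition of $X$ to one of $Y$ gives
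$\nu(X\cup Y)\geq\nu(X)+\nu(Y)$. Intersecting the pieces of a partition of $X\cup Y$
with $X$ and with $Y$ gives the opposite inequality. Hence $\nu/\nu(G)$ is an
invariant finitely additive probability measure.
\end{proof}

\begin{thm}[Chatzidakis--Ramsey]\label{main}
For every $e\geq1$, every group definable in a perfect $e$-free PAC field is definably
amenable.
\end{thm}

\begin{proof}
Let $G$ be definable in $k$, of dimension $d$. Let $N$ be given by Corollary
\ref{degree} for the multiplication map $G\times G\to G$. Fix $g\in G$ and a definable
$X\subseteq G$, and put
$$Z=\{(x,gx)\mid x\in X\}.$$
The two projections are injective on $Z$, with images $X$ and $gX$. As $g$ and
$g^{-1}$ have coordinates in $k$, for $K\succ k$ and $x\in G(K)$ the field $k(x,gx)$
has degree at most $N$ over both $k(x)$ and $k(gx)$. Proposition \ref{proj}, applied
to each projection, gives
$$m_d(gX)\leq m_d(Z)\leq N^{e-1}m_d(X).$$
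The constant is independent of $g$ and $X$, and $0<m_d(G)<\infty$ by Lemma
\ref{positive}. Lemma \ref{sup} finishes the proof.
\end{proof}

\begin{rem}
The following observations are not needed elsewhere.
\begin{enumerate}
\item Since $m_d\leq\nu\leq N^{e-1}m_d$, the invariant measure is positive exactly on
the definable subsets of $G$ of dimension $d$.
\item The data $\Sigma(a)$, $\lambda_a$ and $K_{\bt}$ depend only on the field $k(a)$,
so birational maps preserve the measures $\mu_V$. For $e=1$, Corollary \ref{degree}
and Proposition \ref{proj} show that every definable bijection preserves $m_d$.
\item The measure $\mu_V$ is the one defined in \cite[3.2]{CR1}. To see this, take a
finite Galois extension $L$ of $k(a)$ such that the subgroup $H$ generated by $\bt|_L$
decides whether $a\in X(K_{\bt})$, and put $B=\gal(L\cap k^{alg}/k)$. We average over
the tuples above one generating $e$-tuple of $B$, while \cite{CR1} averages over the
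tuples above all of them. By Gasch\"utz's counting argument (\cite[\S17.7]{FJ}), the
number of $e$-tuples which generate $H$ and lie above a given generating tuple of $B$
does not depend on that tuple. So the two averages agree.
\end{enumerate}
\end{rem}

\section{Extension to other fields}

A PAC field $K$ is \emph{Frobenius} if, for all epimorphisms $\alpha:\gal(K)\to A$ and
$\beta:B\to A$ with $B$ a finite quotient of $\gal(K)$, there is an epimorphism
$\gamma:\gal(K)\to B$ with $\beta\gamma=\alpha$. This is a first-order property of
$K$, as is the occurrence of a given finite group as a quotient of $\gal(K)$. PAC
fields whose absolute Galois group is free profinite or free pro-$p$, of any rank, are
Frobenius (\cite[Chapter 24]{FJ}). Fact \ref{JK} generalizes as follows.

\begin{fact}\label{Frob}
{\rm (\cite{FHJ}; \cite[Theorem 30.6.3 and Lemma 20.6.3]{FJ}.)} Let $K$ and $K'$ be
perfect Frobenius fields whose absolute Galois groups have the same finite quotients.
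If they contain a field $E$, and the same polynomials of $E[y]$ have a root in $K$ as
in $K'$, then $K\equiv_E K'$.
\end{fact}

\subsection{The $\omega$-free case}

The $\omega$-free PAC fields are the Frobenius fields over which every finite group is
a Galois group.

\begin{cor}\label{omega}
Every group $G$ definable in a perfect $\omega$-free PAC field $k$ is definably
amenable.
\end{cor}

\begin{proof}
For each non-empty finite $S\subseteq\gal(k)$, Fact \ref{LD} gives a perfect PAC field
$K_S$, regular over $\Fix(S)$, with $\gal(K_S)$ free of rank $|S|$. Let $\calu$ be an
ultrafilter on these sets $S$ which contains $\{S\mid S\supseteq S_0\}$ for every
finite $S_0$, and put $K=\prod_SK_S/\calu\supseteq k$. Then $K$ is a perfect Frobenius
field, and $\gal(K)$ has the same finite quotients as $\gal(k)$. If $f\in k[y]$ has no
root in $k$, then it has none in $K_S$ as soon as $S$ maps onto the Galois group of
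$f$, and hence none in $K$. By Fact \ref{Frob}, $k\prec K$.

By \L o\'s's theorem, for $\calu$-almost all $S$ the formulas defining $G$ define a
group in $K_S$. Theorem \ref{main} gives an invariant probability measure $\nu_S$ on
it. By \L o\'s's theorem again, $\nu(X)=\lim_\calu\nu_S(X(K_S))$ is independent of the
formula chosen for $X$, and is an invariant finitely additive probability measure on
$G$.
\end{proof}

\subsection{The free pro-$p$ case}

\begin{para}
{\bf The measure in finite rank}. Let $k$ be a perfect PAC field with $\gal(k)$ free
pro-$p$ on the $e$-tuple $\bs$. A finitely generated profinite group is determined
among profinite groups by its finite quotients (\cite[Proposition 16.10.7]{FJ}). So
the perfect PAC fields with this Galois group form an elementary class, and by Fact
\ref{Frob}, Remark \ref{QE} holds for it.

Let $\Sigma(a)$ now be the compact set of those lifts of $\bs$ to $\gal(k(a))$ which
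generate a pro-$p$ group. Define $K_{\bt}$ and the clopen sets $\Sigma(a,X)$ as in
\ref{setting} and \ref{measure}, with $\gal(K_{\bt})$ free pro-$p$ of rank $e$.

Call a closed pro-$p$ subgroup $R$ of $\gal(k(a))$ \emph{full} if it maps onto
$\gal(k)$. Then $\Sigma(a)\cap R^e$ is a coset of $(R\cap\gal(k^{alg}(a)))^e$. Let
$\lambda_R$ be its Haar probability measure, viewed as a measure on $\Sigma(a)$. If
$R'$ is a full open subgroup of $R$, then
\begin{equation}\label{index}
\lambda_R=[R:R']^{-e}\lambda_{R'}\quad\text{on }\Sigma(a)\cap(R')^e.
\end{equation}
Every $p$-Sylow subgroup $P$ of $\gal(k(a))$ is full, so any two are conjugate under
$\gal(k^{alg}(a))$. Conjugation by this group preserves $\Sigma(a,X)$. Therefore
$$\mu_V(X)=\lambda_P(\Sigma(a,X))$$
does not depend on $P$. Define $m_d$ as before. Lemma \ref{positive} holds with the
same proof, on choosing $P$ to contain the tuple $\bt$ found there.
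\end{para}

\begin{prop}\label{projp}
In this setting, if $Z$, $\pi$ and $N$ are as in Proposition \ref{proj}, then
$$N^{-e}m_d(Z)\leq m_d(\pi Z)\leq Nm_d(Z).$$
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition \ref{proj}. The decomposition
(\ref{decomp}) is still valid, with finitely many non-empty terms. For $W\to V$, let
$T_W$ be the union of the sets $\Sigma(z,Z)$ over the $n_W$ points $z\in A$ with locus
$W$. It is invariant under conjugation by $\gal(k^{alg}(a))$, so $\lambda_P(T_W)$ does
not depend on $P$. Since $\mu_V(\pi Z)=\sum_{W\to V}\lambda_P(T_W)$, it suffices to
show that
$$n_W^{-e}\mu_W(Z)\leq\lambda_P(T_W)\leq n_W\mu_W(Z)$$
and to sum as before. Let $z\in A$ have locus $W$, and put $U=\gal(k(z))$.

For the first inequality, choose $P$ to contain a $p$-Sylow subgroup $Q$ of $U$. Then
$Q=P\cap U$ and $[P:Q]\leq n_W$. By (\ref{index}),
$$\lambda_P(T_W)\geq\lambda_P(\Sigma(z,Z))=[P:Q]^{-e}\mu_W(Z)\geq n_W^{-e}\mu_W(Z).$$

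For the second, we show that $\lambda_P(\Sigma(z,Z))\leq\mu_W(Z)$ for every $P$. We
may assume that $\Sigma(z,Z)$ meets $P^e$, so that $R=P\cap U$ is full. Let $Q$ be a
$p$-Sylow subgroup of $U$ containing $R$. The supernatural number $[Q:R]$ is a power
of $p$ dividing $[\gal(k(a)):R]$, whose $p$-part is the integer $[P:R]$. Thus
$[Q:R]\leq[P:R]$, and (\ref{index}) gives
\begin{align*}
\lambda_P(\Sigma(z,Z))&=[P:R]^{-e}\lambda_R(\Sigma(z,Z))\\
&\leq[Q:R]^{-e}\lambda_R(\Sigma(z,Z))\leq\lambda_Q(\Sigma(z,Z))=\mu_W(Z).\qedhere
\end{align*}
\end{proof}

\begin{cor}
Let $k$ be a perfect PAC field with $\gal(k)$ free pro-$p$ of any rank. Every group
definable in $k$ is definably amenable.
\end{cor}

\begin{proof}
In finite rank $e$, take $N$ and $Z$ as in the proof of Theorem \ref{main}.
Proposition \ref{projp} gives
$$m_d(gX)\leq Nm_d(Z)\leq N^{e+1}m_d(X),$$
and Lemma \ref{sup} applies. In infinite rank, repeat the proof of Corollary
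\ref{omega} with $\gal(K_S)$ free pro-$p$ of rank $|S|$. The finite quotients of both
$\gal(k)$ and $\gal(K)$ are then exactly the finite $p$-groups.
\end{proof}

\begin{question}
Let $k$ be any bounded perfect PAC field. Can the measures $\mu_V$ be chosen with the
positivity of Lemma \ref{positive}, and so that injective projections distort them by
a factor depending only on $k$ and the degree bound $N$? By Lemma \ref{sup}, this
would remove the use of \cite{HP} from \cite{CR2} as well.
\end{question}

\begin{thebibliography}{99}

\bibitem{A} J. Ax, The elementary theory of finite fields, Ann. of Math. 88 (1968),
239--271.

\bibitem{CDM} Z. Chatzidakis, L. van den Dries, A. Macintyre, Definable sets over
finite fields, J. Reine Angew. Math. 427 (1992), 107--135.

\bibitem{CH} Z. Chatzidakis, E. Hrushovski, Perfect pseudo-algebraically closed fields
are algebraically bounded, J. Algebra 271 (2004), 627--637.

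\bibitem{CR1} Z. Chatzidakis, N. Ramsey, Measures on perfect $e$-free PAC fields,
arXiv:2202.03500.

\bibitem{CR2} Z. Chatzidakis, N. Ramsey, Measures on bounded perfect PAC fields,
arXiv:2504.14006.

\bibitem{CHKKMPR} A. Chernikov, E. Hrushovski, A. Kruckman, K. Krupi\'nski,
S. Moconja, A. Pillay, N. Ramsey, Invariant measures in simple and in small theories,
J. Math. Log. 23 (2023), 2250025.

\bibitem{FHJ} M. Fried, D. Haran, M. Jarden, Galois stratification over Frobenius
fields, Adv. Math. 51 (1984), 1--35.

\bibitem{FJ} M. Fried, M. Jarden, \emph{Field Arithmetic}, 3rd edition, Springer,
2008.

\bibitem{HP} E. Hrushovski, A. Pillay, Groups definable in local fields and
pseudo-finite fields, Israel J. Math. 85 (1994), 203--262.

\bibitem{JK} M. Jarden, U. Kiehne, The elementary theory of algebraic fields of finite
corank, Invent. Math. 30 (1975), 275--294.

\end{thebibliography}

\end{document}
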